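\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{que}[thm]{Question}

\newcommand{\HF}{\mathbf H}
\newcommand{\PP}{\mathbb P}
\newcommand{\rank}{\operatorname{rank}}
\numberwithin{equation}{section}

\begin{document}

\title[Second Differences and Level Algebras]{Second Differences Of Hilbert Functions And Graded Artinian Level Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all triples $(h_{d-1},h_d,h_{d+1})$, $d\ge3$, of consecutive values of the Hilbert function of an Artinian level quotient of $k[x_1,x_2,x_3]$. When $h_{d-1}-2h_d+h_{d+1}>0$, we do this for each socle degree $s$ separately. In particular, $h_{d-1}>h_d=h_{d+1}$ forces $h_d\ge (s-d+1)(d+2)$, and we find the exact range of $h_d$ for every value of $h_{d-1}-h_d$. The bound $h_d\ge 2d+4$ of Ahn and Shin is the first case.

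As applications, we prove that every codimension $3$ level algebra of type at most $4$ has a strictly unimodal Hilbert function, which is log-concave if the type is $2$. Both bounds on the type are sharp, and this answers questions of Zanello. These results hold in any characteristic. In characteristic $0$, we also show that the bound $h_d\ge 2d+4$ holds in every codimension, and we give its optimal form for large $d$.
\end{abstract}

\subjclass[2020]{Primary: 13D40; Secondary: 13E10, 13H10}
\keywords{Level algebra, Hilbert function, unimodality, log-concavity, inverse system, generic initial ideal.}

\maketitle

\section{Introduction}

Let $k$ be an infinite field, let $R=k[x_1,\dots,x_n]$, and let $A=R/I=A_0\oplus\cdots\oplus A_s$ be a standard graded Artinian algebra with $A_s\neq0$. We write $h_t=\HF_A(t)=\dim_kA_t$ for its {\em Hilbert function}, and we call $h_1$ the {\em codimension} and $s$ the {\em socle degree}. The algebra $A$ is {\em level} if the annihilator of its maximal ideal is $A_s$. Its {\em type} is then $h_s$, and type $1$ means {\em Gorenstein}. The sequence $(h_0,\dots,h_s)$ is {\em unimodal} if it never increases after a decrease. It is called
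$$
\begin{array}{ll}
\text{{\em strictly unimodal} if} & h_0<\cdots<h_\alpha=\cdots=h_\theta>\cdots>h_s,\\[.5ex]
\text{{\em log-concave} if} & h_{t-1}h_{t+1}\le h_t^2 \text{ for } 0<t<s.
\end{array}
$$
Throughout the paper we put
$$
r_t=\binom{t+2}{2}\quad (r_t=0\text{ for }t<0)
\qquad\text{and}\qquad
p_m(t)=r_t-r_{t-m}\quad(m\ge0).
$$
These are the Hilbert functions of the plane and of a plane curve of degree $m$.

In \cite{St}, Stanley characterized the Gorenstein Hilbert functions of codimension $3$, and they are all unimodal. No characterization is known for higher type, and much work has gone into obstructions which involve a few consecutive values. The possible pairs $(h_{s-1},h_s)$ were found by Cho and Iarrobino \cite{CI}. For three values, Geramita, Harima, Migliore and Shin \cite{GHMS} showed that, in any codimension, a sequence with
\begin{equation}\label{EQ:101}
h_{d-1}>h_d=h_{d+1}
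\end{equation}
is not level if $h_d\le d+1$. In \cite{AS1}, Ahn and Shin raised this bound to $2d+3$ in codimension $3$, and they gave level examples with $h_d=2d+4$. In \cite{AS2}, they proved that $h_{d-1}=h_d<h_{d+1}$ is impossible in codimension $3$ if $h_d\le3d+2$. Both papers work in characteristic $0$ and use cancellation in the resolution of the lex-segment ideal. Their bounds do not depend on the size of the drop or the rise, on the socle degree, or on the type.

In \cite{Za1}, Zanello found the non-unimodal level sequence
\begin{equation}\label{EQ:102}
(1,3,6,10,15,21,28,27,27,28).
\end{equation}
He asked for the largest $t_0$ such that all codimension $3$ level sequences of type at most $t_0$ are unimodal \cite[Question 6]{Za1}. Following a construction of Iarrobino, Weiss \cite{We} gave non-unimodal examples of every type at least $5$, and left types $2$, $3$ and $4$ open. For monomial algebras, unimodality was proved in type $2$ in \cite{BMMNZ} and in type $3$ in \cite{Bo}. Log-concavity was studied by Iarrobino \cite{Ia2} and Zanello \cite{Za2}, who decided for which codimensions and types it always holds, with the one exception of codimension $3$ and type $2$.

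We are led to the following question.

\begin{que}\label{Q:101}
Which triples $(a,b,c)$ are equal to $(h_{d-1},h_d,h_{d+1})$ for a level quotient of $k[x_1,x_2,x_3]$? If $a\ge b\le c$, how do they restrict the socle degree and the type?
\end{que}

In Section 2, we collect the facts on Hilbert functions and inverse systems that we need. In Section 3, we show that the second difference $\delta=h_{d-1}-2h_d+h_{d+1}$ is bounded by the rank of a torsion-free module attached to the dual of $A$. From this we derive our basic inequality (see Theorem~\ref{T:302}).

In Section 4, we answer Question~\ref{Q:101}. Suppose that $a\ge b\le c$ are not all equal, and put $\ell=s-d$ and $m=(\ell+1)(a-b)+(\ell+2)(c-b)$. Then $(a,b,c)$ occurs with socle degree $s$ if and only if
$$
p_m(d-1)+\delta\, r_{\ell+1}\ \le\ a\ \le\ r_{d-1},
$$
and the least possible type is $\lceil c/r_{\ell-1}\rceil$ (see Theorem~\ref{T:401}, which covers all triples with $\delta>0$). The bounds of \cite{AS1} and \cite{AS2} are the two cases with $\ell=\delta=1$. We then list all triples which occur for some socle degree, with no assumption on $\delta$ (see Theorem~\ref{T:405}). We do not treat triples with $\delta\le0$ for a prescribed socle degree, and we do not characterize entire level sequences.

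In Section 5, we show that the least type for which $h_{d-1}\ge h_d\le h_{d+1}$ can hold with a given $\delta>0$ is $\lfloor(\delta+\sqrt\delta)^2\rfloor+1$ (see Theorem~\ref{T:501}). Hence $t_0=4$ in Zanello's question, and \eqref{EQ:102} has the least possible socle degree (see Corollary~\ref{C:502}). We also prove log-concavity in type $2$ (see Theorem~\ref{T:504}). We understand that the monomial case of this last statement was recently settled by a machine-assisted proof, and we claim no priority for that case.

Finally, in Section 6, we allow any number of variables and assume characteristic $0$. We remove the hypothesis on the codimension from the theorem of \cite{AS1}, and we find the optimal bound when $d$ is large compared with $\delta$ (see Theorem~\ref{T:601} and Corollary~\ref{C:603}).

The constructions in this paper follow the method of Iarrobino \cite{Ia1} and Zanello \cite{Za1}, in which general forms are added to an inverse system supported on a curve. The main new point is that nothing better than these constructions is possible.

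\section{Some Preliminary Results}

We first record some identities. We have $p_m(t)=\sum_{i=0}^t\min\{m,i+1\}$, and for $0\le m\le t+1$,
\begin{equation}\label{EQ:201}
p_m(t)=\frac{m(2t+3-m)}2,\qquad p_m(t)-p_m(t-1)=m,\qquad p_{m+1}(t)-p_m(t)=t+1-m.
\end{equation}
If $h=\binom{m_t}{t}+\cdots+\binom{m_j}{j}$ with $m_t>\cdots>m_j\ge j\ge1$, put $h^{\langle t\rangle}=\binom{m_t+1}{t+1}+\cdots+\binom{m_j+1}{j+1}$, and put $0^{\langle t\rangle}=0$. Note that $h^{\langle t\rangle}=h$ if $h\le t$.

\begin{thm}[{\cite[Sections 4.2 and 4.3]{BH}}]\label{T:201}
Let $V\subset R_t$ be a subspace of codimension $h$, where $t\ge1$.
\begin{itemize}
\item[(a)] {\rm (Macaulay)} The codimension of $R_1V$ in $R_{t+1}$ is at most $h^{\langle t\rangle}$, with equality if $V$ is spanned by a lex-segment.
\item[(b)] {\rm (Gotzmann)} If equality holds, then $B=R/(V)$ satisfies $\HF_B(i+1)=\HF_B(i)^{\langle i\rangle}$ for all $i\ge t$.
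\end{itemize}
\end{thm}

\begin{lem}\label{L:202}
Let $n=3$, and let $V\subset R_t$ and $V'\subset R_{t+1}$ be subspaces with $R_1V\subset V'$. Then $p=\dim V'-\dim V$ satisfies $p\ge0$ and $\dim V\le\binom p2=r_{p-2}$.
\end{lem}

\begin{proof}
We may assume that $V\ne0$. Write $\dim V=\binom q2+w$ with $1\le w\le q$. The lex-segment of this size consists of the $\binom q2$ monomials divisible by $x_1^{t-q+2}$ and the first $w$ monomials of $x_1^{t-q+1}k[x_2,x_3]_{q-1}$. Its product with $R_1$ has dimension $\binom{q+1}2+w+1=\dim V+q+1$. By Macaulay's theorem $p\ge q+1$, so $\dim V\le\binom{q+1}2\le\binom p2$.
\end{proof}

The {\em dual module} of $A$ is $M=\operatorname{Hom}_k(A,k)$, graded by $M_i=(A_{s-i})^*$. The algebra $A$ is level if and only if $M$ is generated by $M_0$. If $A$ is level of type $\tau$, it follows that
\begin{equation}\label{EQ:202}
h_{s-i}\le\tau\dim R_i.
\end{equation}
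If $A$ is level and $t\le s$, then the {\em truncation} $A/A_{>t}$ is level of socle degree $t$.

We next describe how our algebras will be built. Fix $s$. For a subspace $W\subset(R_s)^*$, let $I(W)$ be the ideal which contains all forms of degree greater than $s$ and has
$$
I(W)_t=\{f\in R_t\mid \phi(fR_{s-t})=0\text{ for all }\phi\in W\}\qquad(t\le s).
$$
If $W\ne0$, then $R/I(W)$ is level of socle degree $s$ and type $\dim W$. We denote its Hilbert function by $h^W$, with $h^W=0$ if $W=0$.

Let $X\subset\PP^{n-1}(k)$ be a finite set, with a coordinate vector chosen for each point. Let $I_X$ be its ideal and $\HF_X$ its Hilbert function, and define $\phi_X\in (R_s)^*$ by $\phi_X(f)=\sum_{P\in X}f(P)$. To {\em adjoin} $X$ means to replace $W$ by $W+k\phi_X$. We say that $X$ is {\em independent on} a space $V$ of forms if the evaluation map $V\to k^X$ is onto.

We let $C_m$ denote the plane curve $x_2x_3^{m-1}=x_1^m$, with $C_0=\varnothing$. For $m\ge1$ it is irreducible and its $k$-points are dense. If $Y$ is such a curve or a linear space, then evaluation of $V$ at $N$ general points of $Y$ has rank $\min\{N,\dim V|_Y\}$, as one sees by choosing the points one at a time.

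Part (b) of the next lemma is a variant of \cite[Theorem 4.8A]{Ia1}.

\begin{lem}\label{L:203}
Let $0\le t_0\le s$.
\begin{itemize}
\item[(a)] Let $Z=X_1\cup\dots\cup X_q$, where each $X_i$ is independent on $R_{s-t_0}$, and let $W$ be spanned by the $\phi_{X_i}$. Then $I(W)_t=(I_Z)_t$ for $t\le t_0$.
\item[(b)] If $X$ is independent on $I(W)_{t_0}$, then adjoining $X$ increases $h^W_t$ by $\HF_X(s-t)$ for $t_0\le t\le s$. In particular, if $h^W_{t_0}+N\le\dim R_{t_0}$, then adjoining $N$ general points increases $h^W_t$ by $\min\{N,\dim R_{s-t}\}$ in these degrees.
\end{itemize}
\end{lem}

\begin{proof}
If $X$ is independent on one graded piece of an ideal, then it is independent on all higher pieces, since we can multiply by a linear form which vanishes at no point of $X$. Moreover, $\phi_X(fg)$ is the standard scalar product of the images of $f$ and $g$ in $k^X$.

(a) For $t\le t_0$ the space $R_{s-t}$ maps onto $k^{X_i}$. Hence $\phi_{X_i}(fR_{s-t})=0$ if and only if $f$ vanishes on $X_i$.

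(b) The increase is the rank of the pairing $I(W)_t\times R_{s-t}\to k$ given by $\phi_X(fg)$. Since $I(W)_t$ maps onto $k^X$, this rank is the dimension of the image of $R_{s-t}$ in $k^X$.
\end{proof}

\section{The Second Difference of a Level Hilbert Function}

In this section $R=k[x_1,x_2,x_3]$, and $A=R/I$ is level of socle degree $s$ and type $\tau$. Fix $d$ with $1\le d<s$, and put
$$
\ell=s-d,\qquad (a,b,c)=(h_{d-1},h_d,h_{d+1}),\qquad \delta=a-2b+c.
$$
Thus $a$, $b$, $c$ are the dimensions of $M_{\ell+1}$, $M_\ell$, $M_{\ell-1}$. Write $M=R^\tau/U$, and let
$$
\widetilde U=\{v\in R^\tau\mid fv\in R\,U_{\ell+1}\text{ for some }0\ne f\in R\},\qquad N=R^\tau/\widetilde U,\qquad \rho=\rank N.
$$
Then $N$ is a torsion-free graded module generated in degree $0$, and $\rho=\tau-\rank(R\,U_{\ell+1})$. Since $U_i\subset\widetilde U$ for $i\le\ell+1$, there are surjections
\begin{equation}\label{EQ:301}
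M_i\longrightarrow N_i\qquad(i\le\ell+1)
\end{equation}
which commute with multiplication by linear forms.

\begin{prop}\label{P:301}
With the notation above,
\begin{itemize}
\item[(a)] $\dim N_i-\dim N_{i-1}\ge\rho(i+1)$ and $\dim N_i\ge\rho\, r_i$ for all $i\ge0$;
\item[(b)] if $I_{d+1}\ne0$, then $\delta\le\rho$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Since $x_3$ is a non-zero divisor on $N$, the difference $\dim N_i-\dim N_{i-1}$ equals $\dim(N/x_3N)_i$. The localization of $N$ at the prime $(x_3)$ is torsion-free over a discrete valuation ring, so it is free of rank $\rho$. Hence $N/x_3N$ has rank $\rho$ over $k[x_1,x_2]$. It is generated in degree $0$, so some $\rho$ of its elements of degree $0$ generate a free submodule. This gives the first inequality, and the second follows by summation.

(b) Let $0\ne f\in I_{d+1}$. For a general point $P\in\PP^2$, we have $f(P)\ne0$, and the subspace $\{u(P)\mid u\in U_{\ell+1}\}$ of $k^\tau$ has dimension $\rank(R\,U_{\ell+1})=\tau-\rho$. Choose coordinates so that $P=(0:0:1)$, and consider the following strand of the Koszul complex on $x_1,x_2$:
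$$
M_{\ell-1}\overset{\alpha}{\longrightarrow}M_\ell\oplus M_\ell\overset{\beta}{\longrightarrow}M_{\ell+1}.
$$
The cokernel of $\beta$ is $(M/(x_1,x_2)M)_{\ell+1}\cong k^\tau/\{u(P)\mid u\in U_{\ell+1}\}$, which has dimension $\rho$. Since $f(P)\ne0$, we have $R_{d+1}=x_1R_d+x_2R_d+kf$, and so $A_{d+1}=x_1A_d+x_2A_d$. This says that the dual of $\alpha$ is onto. Hence $\alpha$ is injective, $\dim\ker\beta\ge c$, and
$$
a=\rho+2b-\dim\ker\beta\le\rho+2b-c. \qedhere
$$
\end{proof}

The following inequality is the basis for Sections 4 and 5.

\begin{thm}\label{T:302}
Suppose that $I_{d+1}\neq0$ and $\delta>0$, and put
\begin{equation}\label{EQ:302}
m=\delta(\ell+2)-(a-b)=\delta(\ell+1)+(c-b).
\end{equation}
Then $A$ has codimension $3$, and
$$
r_{d-1}-a+\delta\, r_{\ell+1}\ \le\ r_{d-1-m}.
$$
\end{thm}

\begin{proof}
By Proposition~\ref{P:301} (b), $\rho\ge\delta>0$. A non-zero linear form in $I$ would annihilate $M$ and force $\rho=0$, so $I_1=0$.

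Dualizing \eqref{EQ:301} for $i=\ell+1$ and $i=\ell$, we obtain subspaces $V/I_{d-1}\subset A_{d-1}$ and $V'/I_d\subset A_d$ such that $R_1V\subset V'$ and
$$
\dim V=r_{d-1}-a+\dim N_{\ell+1},\qquad \dim V'=r_d-b+\dim N_\ell.
$$
By Proposition~\ref{P:301} (a), we have $\dim V\ge r_{d-1}-a+\delta\, r_{\ell+1}$ and
$$
\dim V'-\dim V\le (d+1)+(a-b)-\delta(\ell+2)=d+1-m.
$$
Lemma~\ref{L:202} now gives $\dim V\le r_{d-1-m}$.
\end{proof}

\section{Three Consecutive Values of a Level O-sequence} \label{Sec:004}

In this section we answer Question~\ref{Q:101}. Let $R=k[x_1,x_2,x_3]$. We say that a triple of positive integers {\em occurs at $d$} if it equals $(h_{d-1},h_d,h_{d+1})$ for some level quotient of $R$. The triple $(r_{d-1},r_d,r_{d+1})$ occurs with every socle degree $s>d$, and it is the only one for which $I_{d+1}=0$.

\begin{thm}\label{T:401}
Let $1\le d<s$ and $\ell=s-d$. Let $(a,b,c)\ne(r_{d-1},r_d,r_{d+1})$ be positive integers with $\delta=a-2b+c>0$, and define $m$ by \eqref{EQ:302}.
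\begin{itemize}
\item[(a)] Suppose that $m\ge0$. Then $(a,b,c)$ occurs at $d$ with socle degree $s$ if and only if
\begin{equation}\label{EQ:401}
p_m(d-1)+\delta\, r_{\ell+1}\ \le\ a\ \le\ r_{d-1}.
\end{equation}
If this holds and $m\ge\ell$, then the least type of such an algebra is $\lceil c/r_{\ell-1}\rceil$.
\item[(b)] Suppose that $m<0$, and write $b-c=q(\ell+1)+e$ with $0\le e\le\ell$. Then $(a,b,c)$ occurs at $d$ with socle degree $s$ if and only if
$$
c\ge q\,r_{\ell-1}+p_e(\ell-1)\qquad\text{and}\qquad a\le r_{d-1}.
$$
\end{itemize}
In both cases every such algebra has codimension exactly $3$.
\end{thm}

\begin{proof}
The condition $a\le r_{d-1}$ is clearly necessary. The last assertion is part of Theorem~\ref{T:302}.

\medskip

(a) Necessity is Theorem~\ref{T:302}. Conversely, assume \eqref{EQ:401}. Then $r_{d-1-m}>0$, so $m\le d-1$. Put
$$
g=a-p_m(d-1)-\delta\, r_{\ell+1},\qquad\text{so that}\qquad 0\le g\le r_{d-1-m}.
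$$
Let $Z$ consist of $p_m(d+1)$ general points of $C_m$ and $g$ general points of the plane. A form of degree at most $d+1$ which vanishes at the former points vanishes on $C_m$. Hence $\HF_Z(t)=p_m(t)+g$ for $d-1\le t\le d+1$.

Partition $Z$ into sets which are independent on $R_{\ell-1}$, for instance into single points, and let $W$ be as in Lemma~\ref{L:203} (a) with $t_0=d+1$. Then adjoin, one after another, $\delta$ sets of $r_{\ell+1}$ general points. Since $a\le r_{d-1}$, Lemma~\ref{L:203} (b) applies at each step with $t_0=d-1$. We obtain a level algebra of socle degree $s$ with
$$
h_t=p_m(t)+g+\delta\, r_{s-t}\qquad(d-1\le t\le d+1).
$$
Thus $h_{d-1}=a$. By \eqref{EQ:201} and \eqref{EQ:302},
$$
h_{d-1}-h_d=\delta(\ell+2)-m=a-b\qquad\text{and}\qquad h_{d+1}-h_d=m-\delta(\ell+1)=c-b.
$$

Now let $m\ge\ell$. No non-zero form of degree $\ell-1$ vanishes on $C_m$, so every subset of $Z$ with at most $r_{\ell-1}$ points is independent on $R_{\ell-1}$. We can therefore partition $Z$ into $\lceil |Z|/r_{\ell-1}\rceil$ sets as above. Since $c=|Z|+\delta\, r_{\ell-1}$, the resulting algebra has type at most $\lceil c/r_{\ell-1}\rceil$. By \eqref{EQ:202}, no smaller type is possible.

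\medskip

(b) Suppose that the triple occurs. Adding the generators of $M$ one at a time, we obtain a filtration of $M$ whose quotients $B_i=R/J_i$ are cyclic and generated in degree $0$. Put $g_i=\max\{0,\HF_{B_i}(\ell)-\HF_{B_i}(\ell-1)\}$, so that $\sum g_i\ge b-c$. By Lemma~\ref{L:202} applied to $J_i$, we have $g_i\le\ell+1$ and $\HF_{B_i}(\ell-1)\ge p_{g_i}(\ell-1)$. By \eqref{EQ:201}, the function $g\mapsto p_g(\ell-1)$ is concave and non-decreasing for $0\le g\le\ell+1$, and it vanishes at $0$. Hence
$$
c\ge\sum_i p_{g_i}(\ell-1)\ge q\,p_{\ell+1}(\ell-1)+p_e(\ell-1)=q\,r_{\ell-1}+p_e(\ell-1).
$$

Conversely, assume the two inequalities. Since $b-c=\delta(\ell+1)-m$, we have $q\ge\delta\ge1$. So
$$
a=c+2(b-c)+\delta\ge r_{\ell-1}+2\ell+3=r_{\ell+1},
$$
and hence $\ell+1\le d-1$. Starting from $W=0$, adjoin $p_e(\ell+1)$ general points of $C_e$ as one set; this set is independent on $R_{d-1}$. Then adjoin $\delta$ sets of $r_{\ell+1}$ general points, $q-\delta$ sets of $r_{\ell+1}-1$ general points, and $c-q\,r_{\ell-1}-p_e(\ell-1)$ single general points. The total number of points is $a\le r_{d-1}$, so Lemma~\ref{L:203} (b) applies at each step. It gives $h_{d-1}=a$, $h_{d+1}=c$ and $h_d-h_{d+1}=q(\ell+1)+e=b-c$.
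\end{proof}

\begin{cor}\label{C:402}
Let $A$ be a level quotient of $R$, and suppose that $h_{d-1}\ge h_d\le h_{d+1}$ are not all equal, where $1\le d<s$. With $\ell$, $\delta$ and $m$ as above, we have
$$
d\ge m+\ell+2\ge2\ell+3\qquad\text{and}\qquad h_d\ge p_m(d)+\delta\, r_\ell\ge(\ell+1)(d+2).
$$
\end{cor}

\begin{proof}
Here $\delta\ge1$ and $m\ge\delta(\ell+1)$, so \eqref{EQ:401} holds. It gives $r_{d-1-m}\ge r_{\ell+1}$, that is, $d\ge m+\ell+2$. Subtracting $a-b=\delta(\ell+2)-m$ from the first inequality in \eqref{EQ:401}, we get $h_d\ge p_m(d)+\delta\, r_\ell$. This is at least $p_{\ell+1}(d)+r_\ell=(\ell+1)(d+2)$.
\end{proof}

For sequences of the form \eqref{EQ:101}, Theorem~\ref{T:401} reads as follows.

\begin{cor}\label{C:403}
Let $j,\ell\ge1$ and $m=j(\ell+1)$. Then $(h+j,h,h)$ occurs at $d$ with socle degree $d+\ell$ if and only if
$$
m<d\qquad\text{and}\qquad \frac{m(2d+\ell+5-m)}{2}\le h\le\binom{d+1}2-j.
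$$
In particular, it occurs for some socle degree if and only if $2j<d$ and $2j(d-j+3)\le h\le\binom{d+1}2-j$.
\end{cor}

\begin{proof}
Condition \eqref{EQ:401} implies $m<d$. For such $m$, its first inequality is equivalent to $h\ge p_m(d)+j\,r_\ell$, and we use \eqref{EQ:201}. For the last statement, truncate to $\ell=1$.
\end{proof}

\begin{exmp}
For $j=\ell=1$ the lower bound is $2d+4$, as in \cite{AS1}. For $j=2$ and $d=9$, the theorem of \cite{AS1} excludes $h\le21$, whereas the exact range is $40\le h\le43$. The sequence \eqref{EQ:102} has $d=7$ and $\ell=2$, and it attains both $d=2\ell+3$ and $h_d=(\ell+1)(d+2)$ in Corollary~\ref{C:402}.
\end{exmp}

We now give the complete list of triples. We assume $d\ge3$; the level sequences of codimension $3$ and socle degree $3$ are listed in \cite{GHMS}.

\begin{thm}\label{T:405}
Let $d\ge3$, and let $(a,b,c)\ne(r_{d-1},r_d,r_{d+1})$ be positive integers. Put $\delta=a-2b+c$ and $m=2a-5b+3c$. Then $(a,b,c)$ occurs at $d$ if and only if the following conditions hold.
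\begin{itemize}
\item[(i)] $a\le r_{d-1}$ and $b\le3c$.
\item[(ii)] If $b>a$, then $b-a\le d+1$ and $a\ge p_{b-a}(d-1)$.
\item[(iii)] If $b=a+1$, then $2c\ge d+1$.
\item[(iv)] If $\delta>0$ and $m>0$, then $a\ge p_m(d-1)+6\delta$.
\end{itemize}
\end{thm}

\begin{proof}
By truncation we may take $s=d+1$. Then $\ell=1$, and $m$ agrees with \eqref{EQ:302}.

Suppose that the triple occurs for $A=R/I$. Then (i) follows from \eqref{EQ:202}, (ii) from Lemma~\ref{L:202} applied to $I$, and (iv) from Theorem~\ref{T:401} (a).

To prove (iii), assume that $b=a+1$ and $2c\le d$. By (i) and (ii), $d\le a\le 3d/2-1\le2d-2$, and so $a^{\langle d-1\rangle}=a+1=b$. By Theorem~\ref{T:201}, $I_d=R_1I_{d-1}$, and $R/(I_{d-1})$ has Hilbert polynomial $t+1+a-d$. Hence the forms of $I_d$ have a common linear factor, say $x_1$. The algebra $B=R/(I:x_1)$ satisfies $\HF_B(t)=\dim x_1A_t$, so
$$
\HF_B(d-1)=b-(d+1)\le d-1.
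$$
By Macaulay's theorem, $\dim x_1A_d=\HF_B(d)\le b-(d+1)$. Since $A$ is level, $A_d$ embeds in $x_1A_d\oplus x_2A_d\oplus x_3A_d$. Thus $b\le b-(d+1)+2c$, a contradiction.

\medskip

Conversely, assume (i)--(iv). If $\delta>0$ and $m>0$, then Theorem~\ref{T:401} (a) applies. Since $m=3\delta+(b-a)$, only the following two cases remain.

\medskip

\noindent{\em Case 1.} $a\ge b$ and $m\le0$. Then $0\le2(a-b)\le3(b-c)$. Write $b-c=2q+e$ with $e\in\{0,1\}$. We have $a-b\le3q+e$, and $q+e\le c$ by (i). Starting from $W=0$, adjoin $e$ sets of two or three collinear points, then $q$ sets of between three and six general points, and then $c-q-e$ single general points. The total number of points can be any integer from $b$ to $b+3q+e$, and we choose it to be $a$. As $d\ge3$, the collinear set is independent on $R_{d-1}$. By Lemma~\ref{L:203} (b), we get $h_{d-1}=a$, $h_d=c+2q+e=b$ and $h_{d+1}=c$.

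\medskip

\noindent{\em Case 2.} $a<b$ and $\delta\le0$. Put $\mu=b-a$, so that $c-b\le\mu\le d+1$. Let $Z$ consist of $p_\mu(d)+\max\{0,c-b\}$ general points of $C_\mu$ and $a-p_\mu(d-1)$ general points of the plane. By (i), (ii) and \eqref{EQ:201},
$$
\HF_Z(d-1)=a,\qquad\HF_Z(d)=b,\qquad\HF_Z(d+1)=|Z|=\max\{b,c\}.
$$
If $c\ge b$, apply Lemma~\ref{L:203} (a) to the partition of $Z$ into single points.

If $c<b$, distribute the points of $Z$ cyclically among $c$ sets $X_1,\dots,X_c$, beginning with the points on $C_\mu$. Each $X_i$ is non-empty, and has at most three points by (i). If $\mu\ge2$, no three points of $Z$ are collinear. If $\mu=1$, then $Z$ has $d+1$ points on the line $C_1$, and by (iii) each $X_i$ contains at most two of them. In both cases each $X_i$ is independent on $R_1$, so Lemma~\ref{L:203} (a) gives $h_{d-1}=a$ and $h_d=b$. Finally, the $\phi_{X_i}$ are linearly independent because $Z$ is independent on $R_{d+1}$. Hence $h_{d+1}=c$.
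\end{proof}

\section{Level Algebras of Codimension 3 and Small Type}

We keep the notation of Section~\ref{Sec:004}.

\begin{thm}\label{T:501}
Let $j,e\ge0$ with $\delta=j+e>0$. The least type of a level quotient of $R$ such that
$$
h_{d-1}-h_d=j\qquad\text{and}\qquad h_{d+1}-h_d=e
$$
for some $1\le d<s$ is $\lfloor(\delta+\sqrt\delta)^2\rfloor+1$.
\end{thm}

\begin{proof}
Let $A$ be such an algebra, of type $\tau$, and put $t=d-m$. By \eqref{EQ:401} we have $r_{t-1}\ge\delta\, r_{\ell+1}$, and so $t+1>\sqrt\delta\,(\ell+1)$. We also have $m\ge\delta(\ell+1)$. By \eqref{EQ:202}, Corollary~\ref{C:402} and \eqref{EQ:201},
\begin{align*}
\tau\,\ell(\ell+1)\ \ge\ 2h_{d+1}\ \ge\ 2h_d&\ \ge\ m(m+2t+3)+\delta(\ell+1)(\ell+2)\\
&\ >\ (\delta^2+2\delta\sqrt\delta+\delta)(\ell+1)^2.
\end{align*}
Hence $\tau>(\delta+\sqrt\delta)^2$.

Conversely, given $\ell$, put $m=\delta(\ell+1)+e$, and let $t$ be the least integer with $r_{t-1}\ge\delta\, r_{\ell+1}$. Put $d=m+t$ and $a=p_m(d-1)+\delta\, r_{\ell+1}$, and let $b=a-j$ and $c=b+e$. Then \eqref{EQ:401} holds, so $(a,b,c)$ occurs with type $\lceil c/r_{\ell-1}\rceil\le\lceil r_{d+1}/r_{\ell-1}\rceil$. As $\ell\to\infty$, we have $d/\ell\to\delta+\sqrt\delta$, and thus $r_{d+1}/r_{\ell-1}\to(\delta+\sqrt\delta)^2$. For large $\ell$ the type is therefore at most $\lfloor(\delta+\sqrt\delta)^2\rfloor+1$.
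\end{proof}

\begin{cor}\label{C:502}
Let $A$ be a level quotient of $k[x_1,x_2,x_3]$.
\begin{itemize}
\item[(a)] If $A$ has type at most $4$, then its Hilbert function is strictly unimodal.
\item[(b)] If $A$ has socle degree at most $8$, then its Hilbert function is unimodal.
\item[(c)] If $h_{d-1}>h_d<h_{d+1}$ for some $d$, then $A$ has type at least $12$.
\end{itemize}
All three bounds are sharp.
\end{cor}

\begin{proof}
(a) By Theorem~\ref{T:501}, $h_{d-1}\ge h_d\le h_{d+1}$ can hold only if the three values are equal. This is strict unimodality. For sharpness, see \cite{We} or Example~\ref{EX:503}.

(b) If the Hilbert function is not unimodal, there is $d$ with $h_{d-1}>h_d\le h_{d+1}$ such that either $\ell\ge2$ or $h_d<h_{d+1}$. By Corollary~\ref{C:402}, $s=d+\ell\ge m+2\ell+2$. In the first case $m\ge3$ and $\ell\ge2$, and in the second case $m\ge5$. So $s\ge9$, and \eqref{EQ:102} shows that this is sharp.

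(c) Here $\delta\ge2$, and $\lfloor(2+\sqrt2)^2\rfloor=11$. Both the bound and its sharpness follow from Theorem~\ref{T:501}.
\end{proof}

The following example is of the kind found by Iarrobino and Weiss \cite{We}. We include it because it works in every characteristic.

\begin{exmp}\label{EX:503}
Let $s=63$. Split $p_{21}(45)=756$ general points of $C_{21}$ into four sets of $189$ points. Since $r_{18}=190$, each set is independent on $R_{18}$. Form $W$ as in Lemma~\ref{L:203} (a), and adjoin $r_{21}=253$ general points. We obtain a level algebra with $h_t=p_{21}(t)+r_{63-t}$ for $42\le t\le45$, that is,
$$
(h_{42},h_{43},h_{44},h_{45})=(946,945,945,946).
$$
Its type is at most $5$, and hence equal to $5$.
\end{exmp}

Log-concavity can fail in codimension $3$ for every type at least $3$ \cite{Za2}. The next theorem settles the case which was left open there.

\begin{thm}\label{T:504}
The Hilbert function of a level quotient of $k[x_1,x_2,x_3]$ of type $2$ is log-concave.
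\end{thm}

\begin{proof}
Fix $d$ with $1\le d<s$, and use the notation of Section 3. We must show that $ac\le b^2$. This is clear if $\delta\le0$. It is also clear if $I_{d+1}=0$, since the sequence $(r_t)$ is log-concave. By Proposition~\ref{P:301} (b), we may thus assume that $1\le\delta\le\rho\le2$. If $\rho=2$, then $U_i=0$ for $i\le\ell+1$, so $(a,b,c)=(2r_{\ell+1},2r_\ell,2r_{\ell-1})$ and we are done.

Let $\rho=\delta=1$. Then $\widetilde U$ has rank one and $R^2/\widetilde U$ is torsion-free. Since $R$ is factorial, $\widetilde U=Rv$ for a homogeneous vector $v$ of some degree $e\le\ell+1$. Let $\phi\in M_e\subset(R_{s-e})^*$ be the image of $v$. The kernel of \eqref{EQ:301} is $(R\phi)_i$. The algebra $G=R/\operatorname{Ann}(\phi)$ is either zero or Gorenstein of socle degree $s-e$, and
$$
h_{s-i}=\dim N_i+\HF_G(i-e)\qquad(i\le\ell+1).
$$
From $r_{\ell+1}\le\dim N_{\ell+1}\le a\le r_{d-1}$ we get $\ell<d$, and so $2(\ell-e)\le s-e$. The Hilbert function of $G$ is symmetric, and it is unimodal by \cite{St} or by Corollary~\ref{C:502} (a). Hence $\HF_G(\ell-e)\ge\HF_G(\ell-e-1)$, and Proposition~\ref{P:301} (a) gives
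$$
w:=b-c\ge\dim N_\ell-\dim N_{\ell-1}\ge\ell+1.
$$
Since $a=b+w+1$ and $b\le2r_\ell=(\ell+1)(\ell+2)$, we conclude that $b^2-ac=w(w+1)-b\ge0$.
\end{proof}

\section{Level Algebras of Arbitrary Codimension}

In this section $k$ has characteristic $0$, and $R=k[x_1,\dots,x_n]$ with $n\ge3$. For an integer $u=q(n-1)+e\ge 0$ with $0\le e<n-1$, define
$$
\psi(u)=q\binom{n-1}2+\binom e2.
$$
This is a non-decreasing function, and $\psi(0)=\psi(1)=0$.

\begin{thm}\label{T:601}
Let $a\ge b\le c$ be positive integers with $\delta=a-2b+c>0$. Let $\kappa$ be the least integer with $\psi(\kappa)\ge\delta$, and put
$$
m=\kappa+c-b\qquad\text{and}\qquad\nu=\lceil\kappa/(n-1)\rceil.
$$
\begin{itemize}
\item[(a)] If a level quotient of $R$ has $(h_{d-1},h_d,h_{d+1})=(a,b,c)$, then
$$
c\ge p_\mu(d+1)+\min\{\nu,\,d+1-\mu\}\qquad\text{for }1\le\mu\le\min\{m,d\}.
$$
\item[(b)] Suppose that $d\ge\max\{4,\,m+\nu-1\}$. Then such a level quotient exists if and only if
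$$
c\ge p_m(d+1)+\nu\qquad\text{and}\qquad a\le\dim R_{d-1}.
$$
\end{itemize}
\end{thm}

For $n=3$ we have $\kappa=2\delta$ and $\nu=\delta$, and (b) agrees with Theorem~\ref{T:401} for $\ell=1$. For $n\ge4$ we do not determine the exact bound outside the range in (b).

As in \cite{AS1}, the proof compares the kernel and the cokernel of multiplication by a general linear form. Related arguments appear in \cite{AMS} and, for the dual module, in \cite{Gr}. We first need a special case of Macaulay's theorem for modules \cite{Hu}.

\begin{lem}\label{L:602}
Let $Q$ be a finitely generated graded module over $k[x_1,\dots,x_{n-1}]$ which is generated in degree $0$. Then $\dim Q_2-\dim Q_1\le\psi(\dim Q_1)$.
\end{lem}

\begin{proof}
Filter $Q$ so that the quotients are cyclic and generated in degree $0$. If the $i$-th quotient has dimension $u_i\le n-1$ in degree $1$, then it has dimension at most $u_i+\binom{u_i}2$ in degree $2$. By convexity, $\sum\binom{u_i}2\le\psi(\sum u_i)$.
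\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:601}]
(a) Let $A=R/I$ be such an algebra. By truncation we may assume that $s=d+1$. Let $J$ be the saturation of the ideal generated by $I_{d+1}$. Choose general coordinates, and put $L=x_n$ and $S=R/(L)$. We may assume that $\times L:A_d\to A_{d+1}$ has the largest rank among all linear forms, and that $L$ is a non-zero divisor on $R/J$ if $J\neq R$.

Let $G$ be the initial ideal of $I$ in the reverse lexicographic order, that is, the generic initial ideal. It is strongly stable, and taking initial ideals commutes with adding $x_n$ and with taking the colon by $x_n$ \cite[Chapter 15]{Ei}. For $0\le i\le d+1$, let $g_i$ be the number of monomials $T$ of degree $d+1-i$ in $x_1,\dots,x_{n-1}$ with $Tx_n^i\notin G$. Then
$$
c=\sum_{i=0}^{d+1} g_i,\qquad g_0=\dim(R/(I,L))_{d+1},\qquad g_1=\dim\big(R/((I:L),L)\big)_d.
$$
If $Tx_n^i\in G$ and $i\geq1$, then $x_jTx_n^{i-1}\in G$ for all $j<n$. So Macaulay's theorem gives
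\begin{equation}\label{EQ:601}
g_i\ge\min\{g_{i-1},\,d+2-i\}\qquad(1\le i\le d+1).
\end{equation}
If $g_0\ge\mu+1$, it follows that $c\ge p_{\mu+1}(d+1)=p_\mu(d+1)+d+2-\mu$, and we are done.

Assume that $g_0\le\mu$. Put $u_t=\dim(0:_AL)_t$ and $\gamma=\dim(A/LA)_d$, so that
$$
u_{d-1}=a-b+\gamma\qquad\text{and}\qquad u_d=b-c+g_0.
$$
Since $g_0\le d$, Macaulay's theorem gives $\gamma\ge g_0$, and hence $u_{d-1}-u_d\ge\delta$. The module $M/LM$ has dimensions $u_d$ and $u_{d-1}$ in degrees $1$ and $2$. By Lemma~\ref{L:602}, $\psi(u_d)\ge\delta$. Thus $u_d\ge\kappa$ and $g_0\ge m$, and therefore
$$
g_0=\mu=m\le d\qquad\text{and}\qquad u_d=\kappa.
$$
If $g_1\ge m+1$, then \eqref{EQ:601} gives $c\ge m+p_{m+1}(d)=p_m(d+1)+d+1-m$, and we are done again. So we may assume that $g_1=m$.

\medskip

\noindent{\em Claim.} $\HF_{R/J}(d+1)\ge p_m(d+1)$.

\medskip

\noindent{\em Proof of Claim.} Let $f\in(0:_AL)_d$ and $L'\in R_1$. If $L'f\notin LA_d$, then for general $\lambda\in k$ the form $L+\lambda L'$ would have larger rank on $A_d$ than $L$. Hence $R_1(I:L)_d\subset(I,L)_{d+1}$.

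Let $V\subset S_d$ and $V'\subset S_{d+1}$ be the images of $(I:L)_d$ and $I_{d+1}$. We have just shown that $S_1V\subset V'$, and both $V$ and $V'$ have codimension $m\le d$. By Theorem~\ref{T:201}, $S_1V=V'$, and $S/(V')$ has Hilbert function $m$ in all degrees at least $d+1$. So $J\ne R$, and $\dim(R/(J,L))_t=m$ for large $t$. By Macaulay's theorem, $\dim(R/(J,L))_t\ge\min\{m,t+1\}$ for all $t$. Since $L$ is a non-zero divisor on $R/J$, summing over $t\le d+1$ proves the claim.

\medskip

We have $(I:L)_d\subset J$, again because $L$ is a non-zero divisor on $R/J$. As $A$ is level, the map $f\mapsto(x_1f,\dots,x_{n-1}f)$ embeds $(0:_AL)_d$ in $(J_{d+1}/I_{d+1})^{n-1}$. Thus $\dim J_{d+1}/I_{d+1}\ge\nu$, and by the claim $c\ge p_m(d+1)+\nu$.

\medskip

(b) Necessity follows from (a) with $\mu=m$. For sufficiency, write $\kappa=q(n-1)+e$ with $0\le e<n-1$. Let $\kappa_1,\dots,\kappa_\nu$ be the list consisting of $e$, if $e>0$, followed by $q$ copies of $n-1$. Since $\delta\le\psi(\kappa)$, we can choose integers $0\le\lambda_i\le\binom{\kappa_i+1}2$ with $\sum\lambda_i=\kappa+\delta$. Let $X_i$ consist of $1+\kappa_i+\lambda_i$ general points of a general linear space $\Lambda_i\subset\PP^{n-1}$ of dimension $\kappa_i$. Then $\HF_{X_i}$ takes the values $1$, $1+\kappa_i$, $|X_i|$ in degrees $0$, $1$, $2$.

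Take $s=d+1$, and place $C_m$ in a plane $\Pi\subset\PP^{n-1}$. Let $W$ be spanned by the evaluations at $p_m(d+1)$ general points of $C_m$. By Lemma~\ref{L:203} (a), $I(W)$ agrees with the ideal of $C_m$ in degrees at most $d+1$. Now adjoin $X_1,\dots,X_\nu$, and then $g=c-p_m(d+1)-\nu$ single general points. Note that
$$
p_m(d-1)+\sum_i|X_i|+g=c-2m+2\kappa+\delta=a\le\dim R_{d-1}.
$$
So Lemma~\ref{L:203} (b) applies with $t_0=d-1$ to each set of general points of $\PP^{n-1}$, provided that it applies to $X_1$ when $e>0$. In that case $n\ge4$, and there is a linear form $L'$ which vanishes on $\Pi$ but not on $\Lambda_1$. Since $d\ge4$, the restriction of $L'R_{d-2}\subset I(W)_{d-1}$ to $\Lambda_1$ has dimension at least $\binom{e+2}2\ge|X_1|$. Hence $X_1$ is independent on $I(W)_{d-1}$, as required.

The resulting level algebra has $h_{d-1}=a$, $h_{d+1}=c$ and $h_d=c-m+\kappa=b$.
\end{proof}

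\begin{cor}\label{C:603}
In characteristic $0$, an O-sequence of any codimension with
$$
h_{d-1}>h_d=h_{d+1}\qquad\text{and}\qquad 0<h_d\le2d+3
$$
is not level.
\end{cor}

\begin{proof}
Suppose that it is level, and take $n=\max\{3,h_1\}$. We have $d\ge2$, $m=\kappa\ge2$ and $\nu\ge1$. By Theorem~\ref{T:601} (a) with $\mu=2$, we get $h_{d+1}\ge p_2(d+1)+1=2d+4$, a contradiction.
\end{proof}

\end{document}
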